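\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\S{{\bf S}}
\def\T{{\bf T}}
\def\P{{\bf P}}
\def\A{{\bf A}}
\def\G{{\bf G}}
\def\L{{\bf L}}
\def\i{{\bf i}}
\def\p{\partial}
\def\ve{\varepsilon}
\def\jxi{\langle\xi\rangle}
\def\supp{\operatorname{supp}}
\def\eop{\hfill$\square$\par\medskip}
\title{\bf A short proof of the $\L^p$-theorem for pseudo differential operators of mixed homogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Z. Wang: pseudo differential operators with symbols in a multi-parameter subclass of $\S_{\rho,\rho}$ are closed under composition and bounded on $\L^p$ for $1<p<\infty$. The norm inequality follows from the composition law through an exact factorization. No almost orthogonality estimate, maximal function or interpolation is needed. We also correct the description of these operators by their kernels, and prove the corrected version.
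\end{abstract}

\section{Introduction}
Multi-parameter singular integrals go back to the multiplier theorem of Marcinkiewicz. Their theory was developed by Fefferman and Stein \cite{FS}, Journ\'e \cite{J}, M\"uller, Ricci and Stein \cite{MRS} and many others. Operators in which several homogeneities interact were studied by Phong and Stein \cite{PS}, Stein and Yung \cite{SY}, Nagel, Ricci, Stein and Wainger \cite{NRSW} and Hejna, Nagel and Ricci \cite{HNR}. This paper concerns the class introduced by Wang \cite{W}.

Write $\R^N=\R^{N_1}\times\cdots\times\R^{N_n}$ and split vectors and multi-indices accordingly. For a Schwartz function $f$, put
\begin{equation}\label{T}
\T f(x)=\T_\sigma f(x)=\int_{\R^N}e^{2\pi\i x\cdot\xi}\sigma(x,\xi)\widehat f(\xi)\,d\xi .
\end{equation}
$\diamond$ {\small We fix $0<\rho<1$. Constants in $\lesssim$ and $\sim$ may depend on the dimensions, the exponents, the order of differentiation and the constants in the hypotheses. They never depend on a variable or a dyadic index.}

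{\bf Symbol class $\S_\rho$:} A smooth function $\sigma$ belongs to $\S_\rho$ if, for all $\alpha,\beta$,
\begin{equation}\label{symbol}
\left|\p_\xi^\alpha\p_x^\beta\sigma(x,\xi)\right|\lesssim(1+|\xi|)^{\rho|\beta|}\prod_{i=1}^n\left(1+|\xi_i|+|\xi|^\rho\right)^{-|\alpha_i|}.
\end{equation}

{\bf Theorem One} (Wang \cite{W}) {\it The operators $\T_\sigma$, $\sigma\in\S_\rho$, form an algebra. Each of them satisfies}
\begin{equation}\label{result}
\|\T_\sigma f\|_{\L^p(\R^N)}\lesssim\|f\|_{\L^p(\R^N)},\qquad 1<p<\infty .
\end{equation}

The proof in \cite{W} begins with a combinatorial study of a family of dyadic projections $\Delta_t$, $t\in\Z^n$, and a composition lemma. It then estimates $\Delta_t\T\Delta_s$ case by case. The pieces are summed by means of the vector-valued strong maximal inequality, a Littlewood-Paley inequality, the Cotlar-Stein lemma and interpolation.

We use instead the single identity
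\begin{equation}\label{idea}
\T=\sum_t\P_t\A_t\P_t,\qquad \A_t=\P_t^{-1}\T\Delta_t\P_t^{-1},
\end{equation}
in which $\P_t$ is an {\it invertible} Littlewood-Paley operator. It is chosen so that the symbol of $\P_t^{-1}$ is a finite sum of monomials in the weights of (\ref{symbol}). The composition law, which must be proved in any case, then shows that $\A_t$ is dominated by an average of translations. One application of the Schwarz inequality gives (\ref{result}). The only results we quote beyond elementary analysis are Khintchine's inequality and the scalar Marcinkiewicz theorem. They are applied once, to explicit multipliers that do not involve $\sigma$.

The theorem is also phrased in \cite{W} in terms of the kernel in
\begin{equation}\label{Omega}
\T f(x)=\int_{\R^N}\Omega(x,z)f(x-z)\,dz .
\end{equation}
Here $\Omega(x,\cdot)$ is a tempered distribution depending smoothly on $x$, and $\sigma(x,\cdot)$ is its Fourier transform. Split $\{1,\dots,n\}$ into disjoint sets $I$ and $J$. For $j\in J$, take $R_j>0$ and a smooth $\varphi_j$ supported in the unit ball of $\R^{N_j}$. Put
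\[
\Omega_J(x,z_I)=\int\Omega(x,z)\prod_{j\in J}\varphi_j(R_jz_j)\,dz_J,\qquad d_i=|z_i|+|z_I|^{1/\rho},\quad i\in I.
\]
{\bf Size and cancellation} {\it For each $\beta$ there is an integer $\nu$ such that, for all these choices, $\p_x^\beta\Omega_J(x,\cdot)$ is smooth on $z_I\ne0$ and satisfies there, for all $\alpha$ and $L$,
\begin{equation}\label{kernel}
\left|\p_{z_I}^\alpha\p_x^\beta\Omega_J(x,z_I)\right|\lesssim
\frac{\big(1+\sum_{j\in J}R_j+\sum_{i\in I}d_i^{-1}\big)^{\rho|\beta|}}{(1+|z_I|)^{L}\prod_{i\in I}d_i^{N_i+|\alpha_i|}}\prod_{j\in J}\|\varphi_j\|_{C^\nu},
\end{equation}
uniformly in $R_j$ and $\varphi_j$. If $I=\emptyset$, there is no variable $z_I$ and the denominator is $1$.}

{\bf Theorem Two} {\it We have $\sigma\in\S_\rho$ if and only if $\Omega$ satisfies (\ref{kernel}). Thus Theorem One holds for the operators (\ref{Omega}) with such kernels.}

\begin{remark}\label{rem}
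The kernel conditions printed in \cite{W} differ from (\ref{kernel}) in two ways. They comprise only the cases $J=\emptyset$ and $I=\emptyset$, and for $J=\emptyset$ the numerator is $|z|^{-\rho|\beta|}$. In that form they are neither necessary for $\sigma\in\S_\rho$ nor sufficient for (\ref{result}); see section 8. The symbol class is exactly that of \cite{W}.
\end{remark}

Several of our ingredients are known. The composition law is an instance of the general calculi of Beals and Fefferman \cite{BF}, Beals \cite{B} and H\"ormander \cite{H}. We prove it directly, by the customary integration by parts at the scale $|\xi|^\rho$. Compare \cite{SY}, which treats a closely related $\L^p$-bounded algebra with $\rho=1/2$. Expanding a localized symbol into translations is a form of the reduction to elementary symbols of Coifman and Meyer \cite{CM}. Conjugation by powers of a weight is a familiar source of off-diagonal decay, and (\ref{idea}) turns that idea into an identity. The partial cancellation conditions in (\ref{kernel}) are modelled on \cite{NRSW}, where the convolution case of both theorems can be found.

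Section 2 contains two estimates on the weights. Section 3 proves Theorem Two and is not used afterwards. We prove the composition law in section 4 and the factorization in section 5. Section 6 derives (\ref{result}) from a square function inequality, which is proved in section 7. Section 8 justifies Remark \ref{rem}.

\section{Estimates on the weights and the dyadic decomposition}
Here $n=1$ is allowed. Let $\jxi=(1+|\xi|^2)^{1/2}$ and
\begin{equation}\label{w}
\lambda(\xi)=\jxi^\rho,\qquad w_i(\xi)=\left(|\xi_i|^2+\lambda(\xi)^2\right)^{1/2},\qquad\text{so that}\quad 1\le\lambda\le w_i\le2\jxi .
\end{equation}
Write $w^\mu=\prod_iw_i^{\mu_i}$ for $\mu\in\R^n$, and $w^{\pm\alpha}=\prod_iw_i^{\pm|\alpha_i|}$ for a multi-index $\alpha$. A {\it weight} is a function $m=\lambda^sw^\mu$ with $s\in\R$ and $\mu\in\R^n$.

{\bf Symbol class $\S(m)$:} A smooth function $a(x,\xi)$ belongs to $\S(m)$ if, for all $\alpha,\beta$,
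\[
|\p_\xi^\alpha\p_x^\beta a|\lesssim m\,w^{-\alpha}\lambda^{|\beta|}.
\]
A family is {\it bounded} in $\S(m)$ if these estimates hold uniformly. Clearly $\S_\rho=\S(1)$. Differentiation and integration by parts in (\ref{T}) show that $\T_a$ preserves the Schwartz space for every $a\in\S(m)$.

\begin{lemma}\label{peetre}
For each weight $m$ there is $K$ such that $m\big(\xi+\lambda(\xi)\eta\big)\lesssim m(\xi)(1+|\eta|)^K$ for all $\xi,\eta\in\R^N$.
\end{lemma}
{\bf Proof} Put $\zeta=\xi+\lambda(\xi)\eta$ and $r=\jxi/\langle\zeta\rangle$. From $\jxi\le\langle\zeta\rangle+\jxi^\rho|\eta|$ we get $r\le1+r^\rho|\eta|$, hence $r\le(1+|\eta|)^{1/(1-\rho)}$. Let $v$ be one of $\lambda,w_1,\dots,w_n$. It is $2$-Lipschitz and $v\ge\lambda$. Therefore
\[
v(\zeta)/v(\xi)\le1+2|\eta|,\qquad v(\xi)/v(\zeta)\le1+2r^\rho|\eta| .
\]
Take powers and multiply. \eop

Define $u(\xi)=(\log_2w_1(\xi),\dots,\log_2w_n(\xi))$.

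\begin{lemma}\label{chain}
Uniformly in $F\in C^\infty(\R^n)$, we have $|\p_\xi^\alpha(F\circ u)|\lesssim w^{-\alpha}\max_{|\gamma|\le|\alpha|}|(\p^\gamma F)\circ u|$.
\end{lemma}
{\bf Proof} By (\ref{w}), the $\alpha$-th derivatives of both $|\xi_i|^2$ and $\jxi^{2\rho}$ are $O(w_i^2w^{-\alpha})$. So the same is true of their sum $w_i^2$. The chain rule gives $|\p^\alpha u_i|\lesssim w^{-\alpha}$ for $\alpha\neq0$, and a second application gives the lemma. \eop

Choose a smooth $\Phi$, supported in $[-1,1]^n$, with $\sum_{t\in\Z^n}\Phi(\cdot-t)=1$. Define
\[
\delta_t(\xi)=\Phi(u(\xi)-t),\qquad\widehat{\Delta_tf}=\delta_t\widehat f,\qquad 2^t\xi=(2^{t_1}\xi_1,\dots,2^{t_n}\xi_n).
\]
The $\delta_t$ form a locally finite partition of unity, bounded in $\S(1)$ by Lemma \ref{chain}. By construction,
\begin{equation}\label{supp}
2^{t_i-1}\le w_i\le2^{t_i+1}\quad\text{on }\supp\delta_t,\qquad i=1,\dots,n.
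\end{equation}

\begin{remark}\label{bump}
Suppose that a family $a_t$ is bounded in $\S(1)$ and that $a_t(x,\xi)=0$ for $\xi\notin\supp\delta_t$. By (\ref{supp}), $a_t(x,2^t\xi)$ is supported where all $|\xi_i|\le2$, and its $\xi$-derivatives are uniformly bounded. Hence, for every $M$,
\[
\Big|\int e^{2\pi\i z\cdot\xi}a_t(x,2^t\xi)\,d\xi\Big|\lesssim(1+|z|)^{-M}.
\]
Only the estimates on $\xi$-derivatives of $a_t$ are needed for this.
\end{remark}

\section{Correspondence between symbols and kernels}
{\bf From symbols to kernels.} Let $\sigma\in\S_\rho$. Take $\nu=N+1+|\beta|$, normalize $\|\varphi_j\|_{C^\nu}=1$ and put $Q=1+\sum_{j\in J}R_j$. The Fourier transform of $\Omega_J$ in $z_I$ is
\[
\sigma_J(x,\xi_I)=\int\sigma\big(x,\xi_I,(R_j\eta_j)_{j\in J}\big)\prod_{j\in J}\widehat\varphi_j(-\eta_j)\,d\eta_J .
\]
Since $|\widehat\varphi_j(\eta_j)|\lesssim(1+|\eta_j|)^{-\nu}$ and $w_i(\xi_I,\xi_J)\ge w_i(\xi_I,0)$, we have
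\[
|\p_{\xi_I}^\alpha\p_x^\beta\sigma_J|\lesssim(Q+|\xi_I|)^{\rho|\beta|}\,w(\xi_I,0)^{-\alpha}.
\]
For $I=\emptyset$ this is (\ref{kernel}). Otherwise, use the partition $\delta_t$, $t\in\Z^I$, of the space $\prod_{i\in I}\R^{N_i}$ and write $z$ for $z_I$. By Remark \ref{bump}, the contribution of $\delta_t\sigma_J$ to the left side of (\ref{kernel}) is
\begin{equation}\label{piece}
\lesssim\Big(Q+\sum_{i\in I}2^{t_i}\Big)^{\rho|\beta|}(1+|2^tz|)^{-M}\prod_{i\in I}2^{t_i(N_i+|\alpha_i|)} .
\end{equation}
If $\delta_t\not\equiv0$, then (\ref{w}) and (\ref{supp}) give $1\lesssim2^{t_i}\lesssim2^{t_j/\rho}$ for all $i,j\in I$. With $s_i=2^{t_i}d_i$, it follows that
\[
|z|\lesssim|2^tz|,\qquad s_i\lesssim(1+|2^tz|)^{1/\rho}.
\]
Substitute $2^{t_i}=s_i/d_i$ in the first and last factors of (\ref{piece}) and take $M$ large. Then (\ref{piece}) is at most a constant times the right side of (\ref{kernel}) times $\prod_{i\in I}\min(s_i,s_i^{-1})$. The sum of this product over $t\in\Z^I$ is bounded, and it converges locally uniformly on $z\ne0$. This proves (\ref{kernel}).

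{\bf From kernels to symbols.} Assume (\ref{kernel}). By the case $J=\emptyset$, each $\p_x^\beta\Omega(x,\cdot)$ is a distribution supported in the unit ball plus a Schwartz function with bounds uniform in $x$. So $\sigma(x,\xi)=\int\Omega(x,z)e^{-2\pi\i z\cdot\xi}dz$ is smooth and can be differentiated under the integral.

Fix $\xi$, and evaluate $\lambda$ and $w_j$ at $\xi$. On each $\R^{N_j}$, let $\chi$ be a smooth function supported in $|y|\le1$ and equal to $1$ for $|y|\le1/2$. Put $\chi_k(z)=\prod_j\chi(2^{-k}w_jz_j)$. Insert $1=\chi_0+\sum_{k\ge1}(\chi_k-\chi_{k-1})$ in the integral, and telescope each difference one factor at a time. Up to a constant, $w^\alpha\p_\xi^\alpha\p_x^\beta\sigma$ becomes a sum of terms $2^{k|\alpha|}E_k$, at most $n$ for each $k\geq0$, where
\[
E_k=\int\p_x^\beta\Omega(x,z)\,e^{-2\pi\i z\cdot\xi}\prod_{j=1}^n\theta_j(R_jz_j)\,dz,\qquad R_j=2^{-k}w_j .
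\]
The $\theta_j$ come from a finite list, depending on $\alpha$, of smooth functions supported in the unit ball. If $k\ge1$, one of them, say $\theta_i$, vanishes on $|y|\le1/4$. It suffices to prove, for every $L$,
\begin{equation}\label{Ek}
|E_k|\lesssim2^{k(n\nu-L)}\lambda^{|\beta|}.
\end{equation}
We apply (\ref{kernel}) with $\varphi_j(y)=\theta_j(y)e^{-2\pi\i y\cdot\xi_j/R_j}$, for which $\|\varphi_j\|_{C^\nu}\lesssim2^{k\nu}$. For $k=0$, the case $I=\emptyset$ gives (\ref{Ek}).

Let $k\ge1$ and $|\xi|\ge1$. If $|\xi_i|\ge\lambda$, put $\ell=i$. Otherwise choose $\ell$ with $|\xi_\ell|$ maximal. In both cases $|\xi_\ell|\sim w_\ell$. Take $I=\{i,\ell\}$. On the support of the integrand, $d_i\ge|z_i|\gtrsim1/R_i$. If $\ell\neq i$, then $w_i\sim\lambda$ and $w_\ell\sim\jxi$, so that also
\[
d_\ell\ge|z_i|^{1/\rho}\gtrsim2^k/\jxi\sim1/R_\ell .
\]
Integrate in $z_J$ and substitute $y_j=R_jz_j$ for $j\in I$. By (\ref{kernel}), $E_k$ is the Fourier transform of a function supported in a fixed ball, all of whose derivatives are $O(2^{kn\nu}\lambda^{|\beta|})$. It is evaluated at a point of length at least $|\xi_\ell|/R_\ell\sim2^k$. This gives (\ref{Ek}).

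Finally, let $k\ge1$ and $|\xi|<1$. Take $I=\{i\}$. Now $|z_i|\sim2^k$ on the support, and (\ref{Ek}) follows from the factor $(1+|z_I|)^{-L}$ in (\ref{kernel}). \eop

\section{A composition lemma}
{\bf Lemma One} {\it Let $m_1,m_2$ be weights, $a\in\S(m_1)$ and $b\in\S(m_2)$. Then $\T_a\T_b=\T_c$ for some $c\in\S(m_1m_2)$, which stays in a bounded family when $a$ and $b$ do. Moreover, $c(\cdot,\xi)=0$ at every $\xi$ where $b(\cdot,\xi)=0$.}

The choice $m_1=m_2=1$ gives the first half of Theorem One.
\begin{cor}
The operators with symbols in $\S_\rho$ form an algebra.
\end{cor}

{\bf Proof of Lemma One} {\bf 1.} Suppose first that $a$ vanishes for large $|\xi|$. Its kernel and the $x$-derivatives of that kernel are then Schwartz functions of $z$, uniformly in $x$. Fubini's theorem gives $\T_a\T_b=\T_{a\#b}$, where
\begin{equation}\label{sharp}
a\#b\,(x,\xi)=\int\Big\{\int e^{2\pi\i z\cdot\eta}a(x,\xi+\eta)\,d\eta\Big\}\,b(x-z,\xi)\,dz .
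\end{equation}
The vanishing property is evident. For any first order derivative $\p$ in $x$ or $\xi$, we have $\p(a\#b)=(\p a)\#b+a\#(\p b)$. Also, $\p_\xi^\alpha\p_x^\beta$ maps $\S(m)$ into $\S(mw^{-\alpha}\lambda^{|\beta|})$. Since the weights are arbitrary, all the required estimates follow from the single one
\begin{equation}\label{zero}
|a\#b|\lesssim m_1m_2 .
\end{equation}

{\bf 2.} Fix $x,\xi$ and put
\[
A(\eta)=a\big(x,\xi+\lambda(\xi)\eta\big),\qquad B(y)=b\big(x-y/\lambda(\xi),\xi\big).
\]
After rescaling, (\ref{sharp}) equals $\int\check A(y)B(y)\,dy$, where $\check A$ is the inverse Fourier transform. Every derivative of $B$ is $O(m_2(\xi))$. Since $w_i\geq\lambda$, Lemma \ref{peetre} provides $K$ such that
\[
|\p^\gamma A(\eta)|\lesssim\lambda(\xi)^{|\gamma|}\cdot\big(m_1\lambda^{-|\gamma|}\big)\big(\xi+\lambda(\xi)\eta\big)\lesssim m_1(\xi)(1+|\eta|)^K,\qquad|\gamma|\le N+1 .
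\]
Choose an integer $M>(K+N)/2$ and put $A_o=(1+4\pi^2|\eta|^2)^{-M}A$. The derivatives of $A_o$ of order at most $N+1$ have $\L^1$-norm $O(m_1(\xi))$. Hence $|\check A_o(y)|\lesssim m_1(\xi)(1+|y|)^{-N-1}$, and
\[
\Big|\int\check A\,B\,dy\Big|=\Big|\int\check A_o\,(1-\nabla^2)^MB\,dy\Big|\lesssim m_1(\xi)m_2(\xi).
\]
This is (\ref{zero}). The constant does not depend on the support of $a$.

{\bf 3.} In general, put $a_\ve(x,\xi)=a(x,\xi)\chi(\ve\xi)$ for $0<\ve\le1$, where $\chi\in C_c^\infty(\R^N)$ and $\chi(0)=1$. This family is bounded in $\S(m_1)$ because $w_i\le2\jxi$. So $a_\ve\#b$ is bounded in $\S(m_1m_2)$. By Arzel\`a-Ascoli, along some sequence $\ve\to0$ it converges, locally uniformly with all derivatives, to a symbol $c$. The bounds and the vanishing property pass to $c$. Dominated convergence in $\T_{a_\ve}\T_bf(x)=\T_{a_\ve\#b}f(x)$ gives $\T_a\T_b=\T_c$. \eop

\section{Factorization of partial operators}
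For $v\in\R^n$ and $t\in\Z^n$, define
\begin{equation}\label{psi}
\Psi(v)=\prod_{i=1}^n\frac1{2^{(N+1)v_i}+2^{-(N+1)v_i}},\qquad\psi_t(\xi)=\Psi(u(\xi)-t),\qquad\widehat{\P_tf}=\psi_t\widehat f .
\end{equation}
Multiplying out, we find
\begin{equation}\label{inverse}
\frac1{\psi_t}=\sum_\mu2^{-\mu\cdot t}w^\mu,\qquad\mu\in\{-N-1,\,N+1\}^n .
\end{equation}
The operator $\P_t$ is self-adjoint, and it is a bijection of the Schwartz space.

\begin{lemma}\label{factor}
Let $\sigma\in\S_\rho$. Then $\T\Delta_t=\P_t\A_t\P_t$, where
\[
|\A_th(x)|\lesssim\int_{\R^N}|h(x-2^{-t}z)|\,(1+|z|)^{-2N-1}dz
\]
for every $t\in\Z^n$ and every Schwartz function $h$.
\end{lemma}
{\bf Proof} Put $\A_t=\P_t^{-1}\T\Delta_t\P_t^{-1}$. The symbol of $\T\Delta_t\P_t^{-1}$ is
\[
b_t(x,\xi)=\sigma(x,\xi)\,(\Phi/\Psi)(u(\xi)-t).
\]
It is bounded in $\S(1)$ by Lemma \ref{chain}. On its support $2^{-\mu\cdot t}\sim w^{-\mu}$ by (\ref{supp}), so $2^{-\mu\cdot t}b_t$ is bounded in $\S(w^{-\mu})$. Lemma \ref{chain} also gives $w^\mu=2^{\mu\cdot u}\in\S(w^\mu)$. By (\ref{inverse}) and Lemma One,
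\[
\A_t=\sum_\mu\T_{w^\mu}\T_{2^{-\mu\cdot t}b_t}=\T_{a_t},
\]
where $a_t$ is bounded in $\S(1)$ and vanishes for $\xi\notin\supp\delta_t$. Finally,
\[
\A_th(x)=\int h(x-2^{-t}z)\Big\{\int e^{2\pi\i z\cdot\xi}a_t(x,2^t\xi)\,d\xi\Big\}dz ,
\]
and Remark \ref{bump} bounds the inner integral. \eop

\section{Completion of the $\L^p$-estimate}
For $z\in\R^N$, consider the shifted square function
\[
\G_zf(x)=\Big\{\sum_{t\in\Z^n}\left|(\P_tf)(x-2^{-t}z)\right|^2\Big\}^{1/2}.
\]
\begin{lemma}\label{square}
For $1<p<\infty$, we have $\|\G_zf\|_{\L^p}\lesssim(1+|z|)^N\|f\|_{\L^p}$.
\end{lemma}
Grant this for the moment. Let $\widehat f\in C_c^\infty(\R^N)$, so that $f=\sum_t\Delta_tf$ is a finite sum. Let $g$ be a Schwartz function and $p'=p/(p-1)$. We apply Lemma \ref{factor}, the Schwarz inequality in $t$, H\"older's inequality in $x$ and Lemma \ref{square}:
\begin{align*}
|\langle\T f,g\rangle|=\Big|\sum_t\langle\A_t\P_tf,\P_tg\rangle\Big|
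&\lesssim\iint\G_zf(x)\,\G_0g(x)\,(1+|z|)^{-2N-1}dx\,dz\\
&\lesssim\|f\|_{\L^p}\|g\|_{\L^{p'}}\int(1+|z|)^{-N-1}dz .
\end{align*}
This proves (\ref{result}) for such $f$. They are dense in the Schwartz space, so Fatou's lemma gives (\ref{result}) in general. \eop

\section{Proof of the square function inequality}
We use two classical facts; see \cite{S}, chapter IV, section 6 and appendix D.

$\bullet$ {\it Marcinkiewicz theorem.} Suppose that $H\in C^\infty(\R^N)$ and $|\xi^\alpha\p^\alpha H(\xi)|\le B$ for all $|\alpha|\le N$. Then $H$ is a Fourier multiplier on $\L^p$, $1<p<\infty$, of norm at most $C_{p,N}B$.

$\bullet$ {\it Khintchine inequality.} For finitely many complex numbers $c_t$ and independent uniform random signs $\ve_t$, we have $(\sum|c_t|^2)^{p/2}\le C_p\,\mathbb E|\sum\ve_tc_t|^p$.

Let $t$ range over a finite subset of $\Z^n$. The operator $f\mapsto\sum_t\ve_t(\P_tf)(\cdot-2^{-t}z)$ has the multiplier
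\[
H(\xi)=\sum_t\ve_t\,\psi_t(\xi)\,e^{-2\pi\i(2^{-t}z)\cdot\xi}.
\]
Put $D_t=\sum_i|u_i(\xi)-t_i|$. Every derivative of $\Psi$ is $O(\Psi)$, so Lemma \ref{chain} gives
\[
|\p^\alpha\psi_t|\lesssim w^{-\alpha}2^{-(N+1)D_t}.
\]
A derivative in $\xi_i$ falling on the exponential produces a factor of size at most $2\pi|z|2^{-t_i}\le2\pi|z|\,2^{D_t}/w_i$. Hence, for $|\alpha|\le N$,
\[
|\xi^\alpha\p^\alpha H|\le w^\alpha|\p^\alpha H|\lesssim(1+|z|)^N\sum_{t\in\Z^n}2^{-D_t}\lesssim(1+|z|)^N .
\]
By the Marcinkiewicz theorem,
\[
\Big\|\sum_t\ve_t(\P_tf)(\cdot-2^{-t}z)\Big\|_{\L^p}^p\lesssim(1+|z|)^{Np}\|f\|_{\L^p}^p .
\]
Average over the signs, apply the Khintchine inequality, and let the finite set increase to $\Z^n$. This proves Lemma \ref{square}, and with it Theorem One. \eop

\section{Two examples on the kernel conditions}
Let $d_i=|z_i|+|z|^{1/\rho}$. Besides rapid decay at infinity, the conditions printed in \cite{W} are
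\begin{gather}
|\p_z^\alpha\p_x^\beta\Omega(x,z)|\lesssim|z|^{-\rho|\beta|}\prod_{i=1}^nd_i^{-N_i-|\alpha_i|},\label{W1}\\
\Big|\int\p_z^\alpha\p_x^\beta\Omega(x,z)\prod_{i=1}^n\varphi_i(R_iz_i)\,dz\Big|\lesssim\Big(1+\sum_{i=1}^nR_i\Big)^{\rho|\beta|+|\alpha|}\label{W2}
\end{gather}
for normalized bump functions $\varphi_i$. As usual, we take this to mean that they are supported in the unit ball, with sufficiently many derivatives (here $|\alpha|+1$ or more) bounded by $1$.

Take $n=2$ and $N_1=N_2=1$. Fix $\theta\in C_c^\infty((1,2))$ with $\int\theta=1$.

{\bf 1. A symbol in $\S_\rho$ whose kernel violates (\ref{W1}).} Choose $\kappa\in C_c^\infty(\R)$ with $\check\kappa\ge0$ and $\check\kappa(1)>0$. Put
\[
\sigma(x,\xi)=\sum_{k\ge1}e^{2\pi\i2^{k\rho}x_1}\,\theta(2^{-k}\xi_1)\,\kappa(2^{-k\rho}\xi_2).
\]
The terms have disjoint supports, on which $w_1\sim2^k$ and $w_2\sim\lambda\sim2^{k\rho}$. So $\sigma\in\S_\rho$. At $x=0$, $z_1=0$ and $z_2>0$,
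\[
|\p_{x_1}\Omega|=2\pi\sum_{k\ge1}2^{k(1+2\rho)}\check\kappa(2^{k\rho}z_2).
\]
Along $z_2=2^{-k\rho}$ this is $\gtrsim z_2^{-1/\rho-2}$, whereas (\ref{W1}) allows only $z_2^{-1/\rho-1-\rho}$.

{\bf 2. An unbounded operator whose kernel satisfies (\ref{W1}) and (\ref{W2}).} Write $\theta_s(y)=2^s\theta(2^sy)$ and $s_k=2^{k^2}$. Let $L_k\sim2^{k^2}$ be the number of integers in $[s_k,s_k/\rho]$. Define a kernel independent of $x$ by
\[
\Omega=\sum_{k\ge1}\Omega^k,\qquad\Omega^k(z)=\frac{2^k}{L_k}\,e^{2\pi\i4^k2^{s_k}z_1}\,\theta_{s_k}(z_1)\sum_{s_k\le l\le s_k/\rho}\theta_l(z_2).
\]
The terms indexed by $(k,l)$ have disjoint supports in the unit ball, on which $d_1\sim2^{-s_k}$ and $d_2\sim2^{-l}$. For each $\alpha$, the sequence $2^k4^{k|\alpha|}/L_k$ is bounded. Hence (\ref{W1}) holds.

For a test function $h$, one integration by parts in $z_1$ gives
\[
\Big|\int\Omega^kh\,dz\Big|\lesssim2^{-k}\sup\big(|h|+|z_1\p_{z_1}h|\big).
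\]
So the series converges to a compactly supported distribution. The supremum is invariant under separate dilations of $z_1$ and $z_2$. Thus (\ref{W2}) follows on moving $\p_z^\alpha$ onto the bump functions.

Now take $\omega\in C_c^\infty((1/2,4)\times\R)$ equal to $1$ on $[1,2]\times[0,1]$, and put
\[
h_k(z)=e^{-2\pi\i4^k2^{s_k}z_1}\,\omega(2^{s_k}z_1,z_2).
\]
Then $\int\Omega\,h_k\,dz=2^k$, while $\|\widehat h_k\|_{\L^1}=\|\widehat\omega\|_{\L^1}$. Therefore $\widehat\Omega$ is unbounded, and convolution with $\Omega$ is bounded on no $\L^p$.

\end{document}
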